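\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum numbers and partial widths of the excited $\Xi_c^{0}$
resonances from heavy-quark symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-parities and decays of the resonances $\Xi_c(2923)^0$,
$\Xi_c(2939)^0$, and $\Xi_c(2965)^0$. Two consequences of heavy-quark spin
symmetry are derived which hold for arbitrary mixing among any number of
nearby states: an equality between sums of reduced widths, and a two-sided
bound on production yields. They are applied to LHCb data on these resonances
and their $\Omega_c$ partners. Under three stated assumptions about the
spectrum, and with no model for the decay couplings, the only assignment left
is $J^P=3/2^-,\,3/2^-,\,5/2^-$. The exclusion of the alternatives survives a
violation of the equality by a factor of two, combined with a $2\sigma$ shift
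of every width. The equality gives $\Gamma[\Omega_c(3090)]=(7.7\pm2.3)$~MeV,
against the measured $8.5^{+0.8}_{-1.7}$~MeV. We then extract the partial
widths of the three $\Xi_c^0$ states from their total widths. For the channels
$\Lambda_c^+K^-$ and $\Xi_c\pi$ the resulting intervals are four to ten times
narrower than the latest light-cone sum rule predictions. We also show that
the two-point sum rules behind an earlier $2S$ interpretation of
$\Xi_c(2965)^0$ cannot give positive norms to both the $1P$ and $2S$ states.
\end{abstract}

\maketitle

\section{Introduction}

In 2020 the LHCb collaboration found three narrow peaks in the
$\Lambda_c^+K^-$ spectrum \cite{LHCbXi}. We denote $\Xi_c(2923)^0$,
$\Xi_c(2939)^0$, and $\Xi_c(2965)^0$ by $\Xi_1$, $\Xi_2$, and $\Xi_3$. Their
masses and widths, in MeV, are
\begin{align}
m_1&=2923.04, & \Gamma_1&=7.1\pm0.8\pm1.8,\notag\\
m_2&=2938.55, & \Gamma_2&=10.2\pm0.8\pm1.1,\notag\\
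m_3&=2964.88, & \Gamma_3&=14.1\pm0.9\pm1.3. \label{data}
\end{align}
The first two were confirmed in $B^-\to\Lambda_c^+\bar\Lambda_c^-K^-$
\cite{LHCbB}. The charged partner of $\Xi_1$ was later seen in
$\Xi_c(2645)\pi$, in an analysis that also distinguishes $\Xi_3$ from the
broader $\Xi_c(2970)$ \cite{LHCb25}. The spin-parities of the three states
have not been measured.

A similar family exists in the $\Xi_c^+K^-$ spectrum \cite{LHCbOm}. We write
$\Omega_0,\dots,\Omega_4$ for its five narrow members $\Omega_c(3000)$,
$\Omega_c(3050)$, $\Omega_c(3065)$, $\Omega_c(3090)$, and $\Omega_c(3119)$. The
mass differences between $\Omega_n$ and $\Xi_n$ are $127.1$, $127.1$, and
$125.3$~MeV for $n=1,2,3$. This regularity, pointed out in
Ref.~\cite{LHCbXi}, suggests that each pair belongs to one flavor sextet.

Theoretical interpretations differ. Agaev, Azizi, and Sundu used QCD sum rules
to assign $(1/2^-,3/2^-,1/2^+)$ to $(\Xi_1,\Xi_2,\Xi_3)$, the last being a $2S$
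state \cite{Agaev}. Sum rules in the heavy-quark effective theory first gave
$(1/2^-,3/2^-,3/2^-)$ \cite{Yang}, the pattern also obtained for
$\Omega_{1,2,3}$ in Refs.~\cite{KR,Lattice}. The assignment
$(3/2^-,5/2^-,1/2^+)$ was proposed in Ref.~\cite{Lu}, and for the $\Omega_c$
states in Refs.~\cite{CC,CL}. Finally, $(3/2^-,3/2^-,5/2^-)$ was found in a
chiral quark model \cite{WXZ}. It is favored by the most recent sum rule
\cite{Luo} and quark model \cite{Wang26} studies.

These works compare calculated masses or widths with the data. The most recent
sum rule widths are uncertain by factors of two to three \cite{Luo}, and
states of equal $J^P$ can mix through unknown angles. Agreement of one
assignment with experiment therefore does not rule out the others.

In the present article we use relations from which the couplings and the
mixing angles drop out. The assignment we reach is that of
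Refs.~\cite{WXZ,Luo,Wang26}. What is new is the exclusion of the other
possibilities, the general relations that lead to it, and the sharper partial
widths that follow. Masses are taken from experiment.

Section~\ref{sec:MP} examines the two-point sum rules of Ref.~\cite{Agaev}.
In Sec.~\ref{sec:rel} we derive the relations for widths and yields, and in
Sec.~\ref{sec:JP} we use them to fix the quantum numbers. Partial widths are
obtained in Sec.~\ref{sec:PW}. Section~\ref{sec:concl} compares the results
with earlier work and states their limits. The Appendix gives the spin
coefficients of the subleading channels.

\section{Masses and pole residues of the $1P$ and $2S$ baryons}
\label{sec:MP}

Reference~\cite{Agaev} finds equal masses for the $1P$ and $2S$ baryons and
separates them by their widths. Let $\Pi_1$ and $\Pi_2$ be the Borel
transformed and subtracted amplitudes multiplying $\gamma\cdot p$ and the unit
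matrix in the two-point function. They are saturated by the ground state
$(m,\lambda)$ and one excited state $(m_P,\lambda_P)$ of parity $P=\pm1$:
\begin{align}
\Pi_1&=\lambda^2e^{-m^2/M^2}+\lambda_P^2e^{-m_P^2/M^2},\notag\\
\Pi_2&=m\lambda^2e^{-m^2/M^2}+Pm_P\lambda_P^2e^{-m_P^2/M^2}.
\end{align}
The ground state cancels in
\begin{equation}
F\equiv m\Pi_1-\Pi_2=(m-Pm_P)\,\lambda_P^2\,e^{-m_P^2/M^2}.
\end{equation}
The same $F$, with the same continuum threshold, is used for both parities.
Hence $m_+^2=m_-^2=d\ln|F|/d(-1/M^2)$ identically, and
\begin{equation}
\frac{\lambda_+^2}{\lambda_-^2}=-\,\frac{m_-+m}{m_--m}<0. \label{neg}
\end{equation}
At most one of the two poles has positive norm, whatever the current and the
condensates are.

The masses in Ref.~\cite{Agaev} are $(m,m_-)=(2576,2925)$~MeV for spin $1/2$
and $(2655,2960)$~MeV for spin $3/2$. Equation~(\ref{neg}) then gives
$\lambda_+/\lambda_-=3.97\,i$ and $4.29\,i$. The ratios tabulated there,
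$15.4/3.9=3.95$ and $10.4/2.4=4.33$, are the moduli of these numbers. The
residues normalize the light-cone sum rules for the strong couplings, so the
two sets of widths cannot both be physical. Another way to discriminate
between quantum numbers is needed.

\section{Decays of mixed states to $\Lambda_c^+K^-$, $\Xi_c\pi$, and
$\Xi_c\bar K$}
\label{sec:rel}

\subsection{Widths}

In the heavy-quark limit a baryon state $|\alpha;J\rangle$ is formed from the
charm spin and a level $\alpha$ of the light degrees of freedom, of spin
$j_\alpha=J\pm1/2$. The chromomagnetic interaction mixes states of equal
$J^P$. For levels a few tens of MeV apart the mixing need not be small, so we
write the physical states as
\begin{equation}
|n\rangle=\sum_\alpha U_{n\alpha}|\alpha;J\rangle ,
\end{equation}
with an arbitrary unitary matrix $U$ for each $J^P$. The sum runs over the
group of nearby levels. Admixtures of distant levels are of order $1/m_c$ and
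are counted as corrections to the decay vertex. We use the narrow-resonance
approximation.

Consider the decay to a pseudoscalar meson and a ground-state antitriplet
baryon, whose light system has $j^P=0^+$. A single orbital wave $L$ is allowed,
with $J=J_\pm\equiv L\pm1/2$ and $P=(-1)^{L+1}$. Thus $L=0$ for $1/2^-$, $L=1$
for $1/2^+$ and $3/2^+$, and $L=2$ for $3/2^-$ and $5/2^-$. The charm spin is a
spectator \cite{IW}, so the amplitude for a final baryon with spin projection
$s$ is proportional to
\begin{equation}
a_\alpha\,\delta_{j_\alpha L}\,
\langle L\,L_z;\tfrac12\,s|J\,J_z\rangle , \label{amp}
\end{equation}
where $a_\alpha$ does not depend on $J$. We set $a_\alpha=0$ for
$j_\alpha\neq L$.

Define the reduced width $\gamma_n$ in this channel by
\begin{equation}
\Gamma_n^{\rm ch}=\gamma_n\Phi_L,\qquad
\Phi_L=(p/300~{\rm MeV})^{2L+1},
\end{equation}
where $p$ is the meson momentum. The squared Clebsch-Gordan coefficients sum
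to one, and therefore $\gamma_n=|\sum_\alpha U_{n\alpha}a_\alpha|^2$.
Unitarity of $U$ gives $\sum_n\gamma_n=\sum_\alpha|a_\alpha|^2$. For $L\geq1$
every level with $j_\alpha=L$ occurs once with $J_-$ and once with $J_+$.
Consequently
\begin{equation}
R_L\equiv\frac{\sum_{n\in J_-}\gamma_n}{\sum_{n\in J_+}\gamma_n}=1,
\qquad L\geq1 . \label{SR}
\end{equation}
Nothing has been assumed about the number of levels, their internal structure,
or their other decays. For an unmixed doublet Eq.~(\ref{SR}) is the relation
of Isgur and Wise \cite{IW}. For two mixed states it is implicit in the width
formulas of Ref.~\cite{CC}. We are not aware of its use as a test of
assignments.

At order $1/m_c$ one has $a_\alpha\to a_\alpha+\epsilon_\alpha^J$, and each sum
becomes $\sum_\alpha|a_\alpha+\epsilon_\alpha^J|^2$. It is still independent of
$U$, and the levels with $a_\alpha=0$ enter only at second order. The size of
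the correction can be judged from $\Sigma_c^{(*)++}\to\Lambda_c^+\pi^+$. The
widths $1.89$ and $14.78$~MeV \cite{PDG}, at $p=89.4$ and $176.7$~MeV, give
$R_1=0.99$ with an error below $10\%$. The analogous ratio for the mesons
$D_1$ and $D_2^*$ fails by about a factor of two \cite{FM}. An $S$-wave
admixture may contribute there, whereas it is forbidden here. Nevertheless, in
excluding assignments we require only
\begin{equation}
1/2\leq R_L\leq2 . \label{tol}
\end{equation}

\subsection{Yields}

Spin symmetry also limits how weakly a state can be produced relative to its
partners. In fragmentation the light system is created in some density matrix,
independently of the charm spin \cite{FP}. The total yield of a state is a
rotational scalar, so this matrix may be averaged over rotations. It then
becomes a positive matrix $w$ on the levels which does not connect different
$j$. For constant efficiency, the number of events in the chosen channel is
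\begin{equation}
N_n=C\,(2J+1)\,\langle n|w|n\rangle\,\Gamma_n^{\rm ch}/\Gamma_n .
\end{equation}
We introduce the observable
\begin{equation}
Y_n=N_n\Gamma_n/\Phi_L=C\,(2J+1)\,\langle n|w|n\rangle\,\gamma_n ,
\end{equation}
in which no branching fraction appears.

Suppose that there is a single $J_+$ state, and hence a single level with
$j=L$. Let $\gamma$ be its reduced width, and let $|u\rangle$ be the $J_-$
basis state built on it. Any number of levels with $j=L-1$ may mix with
$|u\rangle$. In the $J_-$ sector we have
\begin{equation}
w=w_L|u\rangle\langle u|+W,\qquad W\geq0,\qquad W|u\rangle=0 ,
\end{equation}
and $\gamma_n=\gamma x_n$, where $x_n=|\langle n|u\rangle|^2$ and
$\sum_nx_n=1$. The $J_+$ state has $Y_+=C(2L+2)\gamma w_L$. Put
\begin{equation}
y=\frac{L}{L+1}Y_+,\qquad
v_n=\sqrt{2LC\gamma}\;W^{1/2}|n\rangle\langle n|u\rangle .
\end{equation}
Then
\begin{equation}
Y_n=y\,x_n^2+\|v_n\|^2,\qquad \sum_nv_n=0 . \label{Yn}
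\end{equation}

Summing $\sqrt{Y_n}\geq\sqrt y\,x_n$ over $n$ bounds $y$ from above. The
triangle inequality gives
$\|v_k\|\leq\sum_{n\neq k}\|v_n\|\leq\sum_{n\neq k}\sqrt{Y_n}$, and with
$x_k\leq1$ this bounds $y$ from below. For every $J_-$ state $k$,
\begin{equation}
Y_k-\Big(\sum_{n\neq k}\sqrt{Y_n}\Big)^2\leq\frac{L\,Y_+}{L+1}
\leq\Big(\sum_n\sqrt{Y_n}\Big)^2 . \label{YB}
\end{equation}
With one $J_-$ state this reduces to the usual $2J+1$ counting. With two,
Eq.~(\ref{Yn}) gives $\|v_1\|=\|v_2\|$. Writing $x_1=\sin^2\theta$, we then
obtain
\begin{equation}
Y_2-Y_1=\frac{L\,Y_+}{L+1}\cos2\theta . \label{Y2}
\end{equation}
The production probabilities have canceled in Eqs.~(\ref{YB}) and (\ref{Y2}).
Spin counting is only approximate for charm, so we use these two relations as
checks and not for exclusion.

\section{Processes $\Omega_c\to\Xi_c\bar K$ and the quantum numbers}
\label{sec:JP}

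\subsection{Input}

Equation~(\ref{SR}) can be tested directly in the $\Omega_c$ sector, because
$\Omega_{0,1,2}$ lie below the $\Xi_c'\bar K$ threshold. Their widths equal
their $\Xi_c\bar K$ widths up to a remainder $\delta$ from radiative and other
suppressed decays. Calculated radiative widths are at most a few hundred keV
\cite{WXZZ,Rad}, and we allow $0\leq\delta\leq0.5$~MeV. The same range is
adequate for $\Omega_3$ when $L\geq1$, since it lies only $18$~MeV above that
threshold. The main argument needs only upper limits for $\Omega_3$ and
$\Omega_4$, and these hold for any $\delta$. The resulting intervals are
collected in Table~\ref{tab:Om}.

\begin{table*}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline\hline
State & Mass & Width & $p$ & $\Phi_1$ & $\Phi_2$ & $\gamma_n\ (L=1)$ &
$\gamma_n\ (L=2)$\\ \hline
$\Omega_0$ & 3000.44 & $3.83^{+1.61}_{-0.37}$ & 181.7, 165.6 & 0.195 & 0.0664 &
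13.3--36 & 39--106\\
$\Omega_1$ & 3050.18 & $0.67^{+0.66}_{-0.74}\ (<1.8)$ & 278.5, 268.1 & 0.757 &
0.630 & $<2.38$ & $<2.86$\\
$\Omega_2$ & 3065.63 & $3.79^{+0.43}_{-0.51}$ & 303.2, 293.7 & 0.985 & 0.977 &
2.30--4.72 & 2.32--4.76\\
$\Omega_3$ & 3090.16 & $8.48^{+0.75}_{-1.68}$ & 339.6, 331.0 & 1.397 & 1.747 &
3.31--7.15 & 2.65--5.71\\
$\Omega_4$ & 3118.98 & $0.60^{+1.10}_{-1.22}\ (<2.5)$ & 378.9, 371.2 & 1.955 &
3.058 & $<1.28$ & $<0.82$\\ \hline\hline
\end{tabular}
\caption{Data on the $\Omega_c$ resonances \cite{LHCbOm} and their reduced
widths, in MeV. Statistical and systematic errors are added in quadrature. The
two momenta refer to $\Xi_c^+K^-$ and $\Xi_c^0\bar K^0$, and $\Phi_L$ is
averaged over these channels. The intervals cover $\pm2\sigma$ in the width,
or the $95\%$ limit in parentheses, together with the full range of $\delta$.}
\label{tab:Om}
\end{table*}

We make three assumptions about the spectrum.
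\begin{enumerate}
\item[(A)] Each peak is a single resonance, and $\Xi_n$ and $\Omega_n$ have the
same $J^P$ for $n=1,2,3$.
\item[(B)] The region of the five $\Omega_c$ peaks contains any number of
states with $J^P=1/2^\pm$ and $3/2^-$, at most one with $3/2^+$, at most one
with $5/2^-$, and no others.
\item[(C)] The states that share the $L\geq1$ strength of these peaks in
Eq.~(\ref{SR}) are themselves among the five peaks.
\end{enumerate}
Assumption (B) accommodates all seven $1P$ sextet states, the $2S$ doublet,
and any number of molecular $1/2^-$ or $3/2^-$ states. It prescribes neither
the parities nor the order of the levels. We return to (C) below.

Two further experimental findings are used.
\begin{enumerate}
\item[(a)] The helicity distribution in $\Omega_b^-\to\Xi_c^+K^-\pi^-$ rejects
$J=1/2$ for $\Omega_2$ at $3.6\sigma$ \cite{LHCbSpin}.
\item[(b)] The angle-integrated $\Lambda_c^+K^-$ spectrum in $B$ decays
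requires interference between $\Xi_1$ and $\Xi_2$ \cite{LHCbB}.
\end{enumerate}

\subsection{Exclusion of the alternatives}

We first recall what (b) implies. The helicity amplitude of the $B$ decay is
\begin{equation}
A_{\lambda\mu}=\sum_nh^n_\lambda\,b^n_\mu\,f_n(E)\,
d^{J_n}_{\lambda\mu}(\vartheta),
\end{equation}
where $h^n$ and $b^n$ describe production and decay, and $f_n$ is the line
shape. Integration over $\cos\vartheta$ removes cross terms between different
spins. For equal spins, parity conservation in the strong decay gives
$\sum_\mu b^n_\mu b^{k*}_\mu\propto1+P_nP_k$. For uniform acceptance, (b)
therefore means that $\Xi_1$ and $\Xi_2$ have the same $J^P$.

By (A) and (a) their common spin is not $1/2$. By (B) the only remaining value
that can occur twice is $3/2^-$. Thus $\Omega_1$ and $\Omega_2$ decay in a $D$
wave, and $\gamma_2>0$. Equation~(\ref{SR}) requires a $5/2^-$ state, and by (C)
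it is $\Omega_0$, $\Omega_3$, or $\Omega_4$.

If it is $\Omega_4$, then whichever other peaks have $3/2^-$,
\begin{equation}
R_2\geq\frac{\gamma_2}{\gamma_4}\geq\frac{2.32}{0.82}=2.8 . \label{ex4}
\end{equation}
If it is $\Omega_0$, then even with all four other peaks in the numerator,
\begin{equation}
R_2\leq\frac{2.86+4.76+5.71+0.82}{39}=0.36 . \label{ex0}
\end{equation}
Both contradict Eq.~(\ref{tol}). Only $\Omega_3$ remains, and (A) gives
\begin{equation}
J^P(\Xi_1,\Xi_2,\Xi_3)=\left(\tfrac32^-,\ \tfrac32^-,\ \tfrac52^-\right).
\label{main}
\end{equation}

The conclusion does not rely on a pure $p^5$ law. Divide $\Phi_2$ by the
Blatt-Weisskopf factor $1+z/3+z^2/9$, where $z=(pr)^2$ and
$r=3~{\rm GeV}^{-1}$ as in Ref.~\cite{LHCbB}. The five reduced widths are then
multiplied by $1.10$, $1.27$, $1.34$, $1.45$, and $1.60$. The bounds
(\ref{ex4}) and (\ref{ex0}) become $2.4$ and $0.46$, still outside the allowed
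range.

The same reasoning fixes $\Omega_0$. It cannot have $3/2^-$, since then
$R_2\geq39/5.71$. It cannot have $L=1$, since its only available partner
$\Omega_4$ has a reduced width ten times too small. Hence $\Omega_c(3000)$ has
$J^P=1/2^-$.

\subsection{Checks}

The surviving assignment was reached by elimination, so it still has to pass
Eq.~(\ref{SR}). With a common $\delta=(0.25\pm0.25)$~MeV, the central reduced
widths are
\begin{equation}
(\gamma_1,\gamma_2,\gamma_3)=(0.67,\ 3.62,\ 4.71)~{\rm MeV}. \label{gam}
\end{equation}
Treating the experimental errors as uncorrelated, we find $R_2=0.9\pm0.3$.
Equivalently, the two $3/2^-$ widths give
\begin{equation}
\Gamma(\Omega_3)=1.747(\gamma_1+\gamma_2)+\delta=(7.7\pm2.3)~{\rm MeV},
\end{equation}
in agreement with Table~\ref{tab:Om}.

The yields provide a check within the $\Xi_c^0$ spectrum itself, with no
reference to flavor symmetry. The prompt $\Lambda_c^+K^-$ sample contains
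$5400\pm400$, $10400\pm600$, and $11700\pm600$ events in the three peaks
\cite{LHCbXi}. Equation~(\ref{data}) and Table~\ref{tab:kin} give
$(Y_1,Y_2,Y_3)=(16.2,33.8,34.5)\times10^3$~MeV. In these units
Eq.~(\ref{YB}) reads
\begin{equation}
18\pm7\ \leq\ 23\pm3\ \leq\ 97 ,
\end{equation}
and Eq.~(\ref{Y2}) gives $\sin^2\theta=0.12\pm0.15$. These numbers are
indicative, because the yields are not corrected for efficiency and the first
two peaks overlap.

We can also see why (C) is reasonable. Suppose that the $5/2^-$ partner of
$\Omega_2$ is displaced from it by less than the ground-state hyperfine
splitting of $71$~MeV. It then lies below the $\Xi_c(2645)\bar K$ threshold,
has no $S$-wave decay, and is narrow. The yields of $\Omega_1$, $\Omega_2$, and
$\Omega_4$ are $8518$, $15226$, and $3749$ \cite{LHCbOm}. For the $\Xi_c^+K^-$
channel they give $Y=(8.3,54.7,0.7)\times10^3$~MeV. If no other peak has
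$3/2^-$, Eq.~(\ref{YB}) requires $Y_+\geq61\times10^3$~MeV at central values.
This corresponds to about $Y_+/(2\gamma)\gtrsim6\times10^3$ events, more than in
the well-established $\Omega_4$ peak. The observed value for $\Omega_3$ is
$Y=76\times10^3$~MeV.

\subsection{Dependence on the interference}

LHCb quotes no separate significance for finding (b), so we ask what remains
without it. In its place, assume that the $J_+$ state lies above the
$\gamma$-weighted mean mass of the $J_-$ states. This is the order seen in the
established heavy-quark doublets.

By (a), $\Omega_2$ has $L=1$ or $2$. The state $\Omega_0$ cannot have the same
$L$. For $L=2$ this follows from the bounds above, and for $L=1$ from
$R_1\geq13.3/4.72$. Two cases are left.

If $\Omega_2$ has $J_-$, it is a $3/2^-$ state. The ordering excludes
$\Omega_1$ as its $5/2^-$ partner, and Eq.~(\ref{ex4}) excludes $\Omega_4$. We
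recover Eq.~(\ref{main}) for $\Xi_2$ and $\Xi_3$.

If $\Omega_2$ has $J_+$, the ordering reads
$15.5\gamma_1>24.5\gamma_3+53.4\gamma_4$, where only $J_-$ states are counted.
Table~\ref{tab:Om} shows that $\Omega_3$ cannot be one of them. Hence
$R_L\leq1.3\gamma_1/\gamma_2$, and the right-hand side is $0.2\pm0.4$. The
widths disfavor this case but do not exclude it.

The published version of the second case has $\Xi_1$ and $\Xi_2$ as an unmixed
$j=2$ doublet \cite{Lu}, and it can be tested in another way. The weights of
$\Xi_c(2645)\pi$ for the two members are $1/2$ and $7/9$ (see the Appendix).
Normalizing to the $\Lambda_c^+K^-$ yields and using isospin symmetry, we find
in that channel
\begin{equation}
\frac{N_2}{N_1}=\frac{10400}{5400}\cdot\frac{14}{9}\cdot
\frac{0.365/0.258}{3.137/2.370}=3.2 . \label{test}
\end{equation}
LHCb observes $738\pm76$ events for $\Xi_c(2923)^+$ and no signal of
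$\Xi_c(2939)^+$ \cite{LHCb25}, where about $2400$ would be expected.

\section{Decay channels $\Xi_n\to\Lambda_c^+K^-$, $\Xi_c\pi$, $\Xi_c'\pi$, and
$\Xi_c^*\pi$}
\label{sec:PW}

We now extract the partial widths, writing $\Xi_c^*$ for $\Xi_c(2645)$. This
step needs more input than Eq.~(\ref{main}) did. We describe the $3/2^-$ pair
by two levels,
\begin{equation}
|1\rangle=c\,|j{=}1\rangle+s\,|j{=}2\rangle,\quad
|2\rangle=c\,|j{=}2\rangle-s\,|j{=}1\rangle,
\end{equation}
with $s=\sin\theta$ and $c=\cos\theta$. We take the same angle for $\Xi_n$ and
$\Omega_n$, whose splittings agree to $0.1$~MeV. A least-squares adjustment of
Eq.~(\ref{gam}) to $\gamma_1+\gamma_2=\gamma_3$, with the larger of each pair of
errors, gives
\begin{equation}
\gamma_3=(4.6\pm0.8)~{\rm MeV},\qquad \sin^2\theta=0.20\pm0.15 .
\label{fit}
\end{equation}

Flavor $SU(3)$ allows one coupling of a sextet to an antitriplet and the meson
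octet. Summed over charges, its weights for $\Xi_c\pi$, $\Lambda_c^+K^-$, and
$\Xi_c\bar K$ are $3/4$, $1/2$, and $2$. Let $g$ be the reduced width of the
$j=2$ level in $\Xi_c\pi$. The reduced width in $\Lambda_c^+K^-$ is then
$2kg/3$, and we allow for flavor breaking by taking $k=1\pm0.3$.

The $D$-wave decays to $\Xi_c'\pi$ and $\Xi_c^*\pi$ are smaller. For them we use
the spin-flavor relations of Ref.~\cite{PY}, rederived in the Appendix,
multiplied by a factor $d=1\pm0.5$. Every $D$-wave width has the form
$g\,\kappa\,\Phi_2$, with $\kappa$ and $\Phi_2$ listed in Table~\ref{tab:kin}.
There
\begin{equation}
A_\pm=\sqrt{\tfrac34}\,s\pm\sigma\sqrt{\tfrac5{12}}\,c,\quad
B_\pm=\sqrt{\tfrac34}\,c\pm\sigma\sqrt{\tfrac5{12}}\,s,
\end{equation}
and $\sigma=\pm1$ is an undetermined sign. We average over $\sigma$ and include
half the difference in the error. The channel $\Sigma_c\bar K$ is open only for
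$\Xi_3$ and contributes about $0.01$~MeV. Nonresonant three-body decays are
neglected.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|}
\hline\hline
 & & $\Lambda_c^+K^-$ & $\Xi_c\pi$ & $\Xi_c'\pi$ & $\Xi_c^*\pi$\\ \hline
 & $p$ & 356.5 & 399.5 & 296.6 & 228.9\\
$\Xi_1$ & $\Phi_2$ & 2.370 & 4.189 & 0.945 & 0.258\\
 & $\kappa$ & $2ks^2/3$ & $s^2$ & $dA_+^2$ & $dA_-^2$\\ \hline
 & $p$ & 377.1 & 413.5 & 311.8 & 245.2\\
$\Xi_2$ & $\Phi_2$ & 3.137 & 4.975 & 1.212 & 0.365\\
 & $\kappa$ & $2kc^2/3$ & $c^2$ & $dB_-^2$ & $dB_+^2$\\ \hline
 & $p$ & 410.3 & 437.0 & 337.0 & 272.1\\
$\Xi_3$ & $\Phi_2$ & 4.783 & 6.561 & 1.789 & 0.614\\
 & $\kappa$ & $2k/3$ & $1$ & $d/3$ & $7d/6$\\ \hline\hline
\end{tabular}
\caption{Momenta (in MeV), phase-space factors, and coefficients of the
$D$-wave decays. Momenta in the pion channels are those of the $\pi^-$ modes.}
\label{tab:kin}
\end{table}

The $5/2^-$ state is unmixed and has no $S$-wave decay. Its width is
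\begin{equation}
\Gamma_3=\delta+g\,(6.56+3.19\,k+1.31\,d),
\end{equation}
which gives $g=(1.25\pm0.19)$~MeV. Exact flavor symmetry would require
$3\gamma_3/(8g)=1$. We find $1.4\pm0.3$, a deviation comparable to the error
assigned to $k$.

The $j=1$ components of $\Xi_1$ and $\Xi_2$ also decay to $\Xi_c^*\pi$ in an $S$
wave. For a Goldstone boson this width is proportional to $pE_\pi^2$, so the
two $S$-wave widths obey
\begin{equation}
S_2=1.19\,\tan^2\theta\;S_1 .
\end{equation}
We fix $S_1$ from $\Gamma_1=(5.8\pm1.3)$~MeV, the average of
Refs.~\cite{LHCbXi,LHCbB}. Subtracting $\delta$ and the $D$-wave widths, which
add up to $2.2$~MeV, gives $S_1=3.4$~MeV and $S_2=1.0$~MeV.

The results are shown in Table~\ref{tab:res}. The errors combine in quadrature
those of $\Gamma_1$, $\Gamma_3$, $\delta$, $\theta$, $k$, $d$, and $\sigma$. The
width of $\Xi_2$ has not been used as input. We obtain
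\begin{equation}
\Gamma_2=(9.7\pm1.4)~{\rm MeV},
\end{equation}
while the measured value is $(10.2\pm1.4)$~MeV.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline\hline
State & Channel & This work & Ref.~\cite{Luo}\\ \hline
 & $\Lambda_c^+K^-$ & $0.4\pm0.3$ & $1.8^{+2.7}_{-1.1}$\\
$\Xi_c(2923)^0$ & $\Xi_c\pi$ & $1.0\pm0.8$ & $4.0^{+8.6}_{-3.0}$\\
$3/2^-$ & $\Xi_c'\pi$ & $0.6\pm0.6$ & $1.6^{+2.0}_{-1.0}$\\
 & $\Xi_c^*\pi$ & $3.5\pm1.9$ & $2.0^{+2.9}_{-1.5}$\\ \hline
 & $\Lambda_c^+K^-$ & $2.1\pm0.7$ & $4.3^{+6.3}_{-2.6}$\\
$\Xi_c(2939)^0$ & $\Xi_c\pi$ & $5.0\pm1.2$ & $9^{+18}_{-6}$\\
$3/2^-$ & $\Xi_c'\pi$ & $1.0\pm0.8$ & --\\
 & $\Xi_c^*\pi$ & $1.3\pm0.7$ & $1.2^{+1.8}_{-0.9}$\\ \hline
 & $\Lambda_c^+K^-$ & $4.0\pm1.0$ & $3.2^{+7.1}_{-2.4}$\\
$\Xi_c(2965)^0$ & $\Xi_c\pi$ & $8.2\pm1.3$ & $5.9^{+8.1}_{-3.4}$\\
$5/2^-$ & $\Xi_c'\pi$ & $0.75\pm0.35$ & --\\
 & $\Xi_c^*\pi$ & $0.9\pm0.4$ & $0.16^{+0.35}_{-0.13}$\\ \hline\hline
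\end{tabular}
\caption{Partial widths in MeV, compared with the light-cone sum rule results.
A dash means that no value is quoted.}
\label{tab:res}
\end{table}

\section{Analysis and concluding notes}
\label{sec:concl}

Under assumptions (A)--(C), the LHCb data and Eq.~(\ref{tol}) leave the single
assignment (\ref{main}). No value of a coupling, a mixing angle, or a
calculated mass enters this conclusion.

Of the assignments in Ref.~\cite{Agaev}, only $J^P=3/2^-$ for $\Xi_c(2939)^0$
survives. That scheme, like those of Refs.~\cite{Yang,KR,Lattice}, leaves no
$5/2^-$ partner of $\Omega_c(3065)$ other than $\Omega_0$ or $\Omega_4$. It
therefore fails Eq.~(\ref{ex4}) or (\ref{ex0}) even if the interference is
ignored. The channel $\Xi_c\pi$ was also omitted in Ref.~\cite{Agaev}. For
$\Xi_2$ it is $2.4$ times larger than $\Lambda_c^+K^-$ in the flavor limit, so
the width of $10.5$~MeV obtained there would rise to about $35$~MeV. The scheme
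of Refs.~\cite{Lu,CC,CL} conflicts with finding (b), and its unmixed version
also with Eq.~(\ref{test}).

The closest earlier work is Ref.~\cite{Luo}, which has the same assignment and
the same two-level mixing. Its angle $\theta=37^\circ\pm5^\circ$ is compatible
with Eq.~(\ref{fit}), and we do not improve on that precision. Its central
$\Xi_c\bar K$ widths of $\Omega_{1,2,3}$ are $1.3$, $3.7$, and $3.3$~MeV. They
correspond to $R_2\simeq3$, although with large errors. Likewise, its central
values make $\Xi_2$ broader than $\Xi_3$, opposite to the data. Imposing
Eq.~(\ref{SR}) removes both features. Our intervals for $\Lambda_c^+K^-$ and
$\Xi_c\pi$ in Table~\ref{tab:res} are four to ten times narrower. The gain
comes from normalizing to measured widths, whereas Ref.~\cite{Luo} calculates
the couplings from QCD.

The results have three limitations. First, Eq.~(\ref{main}) is conditional. In
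particular, the yield bound supports (C) but does not prove it, because the
bound becomes empty if $\Omega_3$ is a third $3/2^-$ state. Second, the spin of
$\Xi_1$ rests on the reported interference. It has only modest direct support,
from the $2.2\sigma$ rejection of $J=1/2$ for $\Omega_c(3050)$ \cite{LHCbSpin}.
Third, the ranges chosen for $R_L$, $\delta$, $k$, and $d$ are estimates rather
than rigorous bounds.

Several measurements can test the picture. The channel $\Xi_c\pi$ should carry
more than half of the width of $\Xi_c(2965)^0$ and about half of that of
$\Xi_c(2939)^0$. The largest mode of $\Xi_c(2923)^0$ should be $\Xi_c^*\pi$. In
$\Omega_b^-\to\Omega_c(3090)^0\pi^-$ the helicity distribution should be
proportional to $1-2\cos^2\vartheta+5\cos^4\vartheta$. Finally, the error of
$R_2$ is dominated by the width of $\Omega_c(3050)$. A better measurement of
that width would sharpen both the test of Eq.~(\ref{SR}) and the mixing angle.

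\appendix*
\section{The $D$-wave coefficients for $\Xi_c'\pi$ and $\Xi_c^*\pi$}

We take the light quarks in a spin-one state with one unit of orbital
excitation relative to the charm quark, and let the pion be emitted by the
nonstrange quark. The only one-body operator of rank two that removes the
excitation is the symmetric traceless part of $\tau^a\sigma^ir^k$. The isospin
and radial factors are common to all pion channels. Write
$\sigma^i=S^i+T^i$, where $S^i$ is the light spin operator and $T^i$ maps the
spin-one state $|l\rangle$ to $\delta_{il}|0\rangle$.

Let $\psi_k$ be the spin state that multiplies the orbital component $k$. The
term $T^i$ projects $\psi$ onto $j=2$. The strength for $\Xi_c\pi$ is therefore
$1$ for $j=2$ and $0$ otherwise. The term $S^i$ gives the strength
\begin{equation}
\tfrac12\langle\psi_k|S^2|\psi_k\rangle
+\langle\psi_i|\tfrac12S^kS^i-\tfrac13S^iS^k|\psi_k\rangle .
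\end{equation}
With $(\ell^m)_{ik}=-i\epsilon_{mik}$ one has
$S^kS^i=S^iS^k+(\ell\cdot S)_{ik}$. The matrix $S^iS^k$ has trace $6$ and acts
only on $j=1$, so it equals $2\delta_{j1}$. The strength becomes
$1+\ell\cdot S/2+\delta_{j1}/3$, which is $0$, $5/6$, and $3/2$ for $j=0,1,2$.
These values agree with Ref.~\cite{PY}.

The strength is shared between final spins $J'=1/2$ and $3/2$ with the weights
\cite{IW}
\begin{equation}
(2j+1)(2J'+1)
\begin{Bmatrix}2&1&j\\ 1/2&J&J'\end{Bmatrix}^2 .
\end{equation}
They are $(2/9,7/9)$ for $J=5/2$, and $(1/2,1/2)$ for $J=3/2$ with either $j$.
For $J=5/2$ we obtain the coefficients $1/3$ and $7/6$. For $J=3/2$ the
amplitudes have moduli $\sqrt{3/4}$ for $j=2$ and $\sqrt{5/12}$ for $j=1$. The
$2\times2$ recoupling matrix is orthogonal, so their relative sign is opposite
in the two channels. This gives $A_\pm$ and $B_\pm$.

\begin{thebibliography}{99}
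\bibitem{LHCbXi} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 124},
222001 (2020).
\bibitem{LHCbB} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 108}, 012020
(2023).
\bibitem{LHCb25} R.~Aaij {\it et al.} (LHCb), arXiv:2502.18987.
\bibitem{LHCbOm} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 131},
131902 (2023).
\bibitem{Agaev} S.~S.~Agaev, K.~Azizi, and H.~Sundu, arXiv:2007.00583.
\bibitem{Yang} H.-M.~Yang, H.-X.~Chen, and Q.~Mao, Phys. Rev. D {\bf 102},
114009 (2020).
\bibitem{KR} M.~Karliner and J.~L.~Rosner, Phys. Rev. D {\bf 95}, 114012
(2017).
\bibitem{Lattice} M.~Padmanath and N.~Mathur, Phys. Rev. Lett. {\bf 119},
042001 (2017).
\bibitem{Lu} Q.-F.~L\"u, Eur. Phys. J. C {\bf 80}, 921 (2020).
\bibitem{CC} H.-Y.~Cheng and C.-W.~Chiang, Phys. Rev. D {\bf 95}, 094018
(2017).
\bibitem{CL} B.~Chen and X.~Liu, Phys. Rev. D {\bf 96}, 094015 (2017).
\bibitem{WXZ} K.-L.~Wang, L.-Y.~Xiao, and X.-H.~Zhong, Phys. Rev. D {\bf 102},
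034029 (2020).
\bibitem{Luo} X.~Luo, S.-W.~Zhang, H.-X.~Chen, and H.-M.~Yang,
arXiv:2607.17923; see also arXiv:2608.18920.
\bibitem{Wang26} Y.-H.~Wang, X.-Y.~Chang, H.-H.~Zhong, and L.-Y.~Xiao,
arXiv:2611.00666.
\bibitem{IW} N.~Isgur and M.~B.~Wise, Phys. Rev. Lett. {\bf 66}, 1130 (1991).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{FM} A.~F.~Falk and T.~Mehen, Phys. Rev. D {\bf 53}, 231 (1996).
\bibitem{FP} A.~F.~Falk and M.~E.~Peskin, Phys. Rev. D {\bf 49}, 3320 (1994).
\bibitem{WXZZ} K.-L.~Wang, L.-Y.~Xiao, X.-H.~Zhong, and Q.~Zhao, Phys. Rev. D
{\bf 95}, 116010 (2017).
\bibitem{Rad} {\it Radiative decays of $P$-wave charmed baryons in the $SU(3)$
flavor $\mathbf{6}_F$ representation}, arXiv:2506.08335.
\bibitem{LHCbSpin} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 104},
L091102 (2021).
\bibitem{PY} D.~Pirjol and T.-M.~Yan, Phys. Rev. D {\bf 56}, 5483 (1997).
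\end{thebibliography}

\end{document}
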